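\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\runin}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Field of definition via recurrence]{The field of definition of an affine invariant submanifold via Poincar\'e recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright proved that an affine invariant submanifold in genus $g$ is defined over a real number field of degree at most $g$, and that the smallest such field is the intersection of the holonomy fields of its surfaces. We give a short proof whose only dynamical input is the Poincar\'e recurrence theorem. It uses no closing lemma, no pseudo-Anosov theory, and no semisimplicity or Hodge theory.

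The main step is that a flat subbundle of relative cohomology either contains the tangent bundle or is orthogonal to it for the intersection form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}
By the work of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}, the $GL^+(2,\bR)$--orbit closures of translation surfaces are affine invariant submanifolds. In particular they are cut out by real linear equations in period coordinates. Wright \cite{W} determined which real numbers are needed to write these equations. His theorem is a basic tool in the classification of orbit closures, and his proof draws on several substantial results in Teichm\"uller dynamics. We prove the theorem directly from the definitions.

\subsection{Statement of results.}
Let $\cM$ be an affine invariant submanifold of a stratum in genus $g$, and let $\bk(\cM)$ be its field of definition. (See Section \ref{S:def} for terminology.)

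\begin{thm}[{\cite[Thm.~1.1]{W}}]\label{T:main}
The field $\bk(\cM)\subset\bR$ satisfies $[\bk(\cM):\bQ]\le g$, and
\[\bk(\cM)=\bigcap_{(X,\omega)\in\cM}K(X,\omega),\]
where $K(X,\omega)$ is the holonomy field of $(X,\omega)$.
\end{thm}

The tangent bundle $T$ of $\cM$ is a flat subbundle of the bundle $H^1_{rel}$ of relative cohomology. We obtain Theorem \ref{T:main} by applying the next statement to the Galois conjugates of $T$. Orthogonality of cohomology classes always refers to the intersection form.

\begin{thm}[The Orthogonality Theorem]\label{T:orth}
Every flat complex subbundle of $H^1_{rel}$ over $\cM$ either contains $T$ or is orthogonal to $T$.
\end{thm}

Indeed, distinct conjugates of $T$ are then orthogonal. Each contains a symplectic plane, so there is room for at most $g$ of them. An automorphism of $\bC$ that fixes a holonomy field fixes the absolute periods of such a plane in $T$, so it must preserve $T$.

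\runin{Global structure.}
The same method recovers Wright's description of the trace field and his decomposition of absolute cohomology (Theorem \ref{T:global}). For the decomposition we quote Avila--Eskin--M\"oller \cite{AEM}, as he does. None of this is needed for Theorem \ref{T:main}.

\subsection{Previous results.}
The proof in \cite{W} has three main inputs:
\begin{itemize}
\item the closing lemma of Eskin--Mirzakhani--Rafi \cite{EMR}, which rests on Forni's hyperbolicity estimates \cite{Fo} and is combined with ergodicity to produce closed geodesics;
\item the simplicity of the leading eigenvalue of a pseudo-Anosov map;
\item the semisimplicity of absolute cohomology over $\cM$ \cite{AEM}.
\end{itemize}
From these Wright deduces that the image of $T$ in absolute cohomology is simple. He then uses characters and spectral projections to identify its trace field with $\bk(\cM)$, decomposes absolute cohomology, and derives Theorem \ref{T:main}. He also sketches how the closing lemma gives a number field without semisimplicity \cite[Rem.~4.2]{W}. That sketch gives neither the degree bound nor the formula for the field.

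Later work builds on \cite{W}. Wright related $\bk(\cM)$ to circumferences of cylinders \cite{W2}, and Filip proved that $\bk(\cM)$ is totally real and that $\cM$ is algebraic \cite{Fi1,Fi2}. We use none of these results. We know of no earlier proof of Theorem \ref{T:main} that avoids the three inputs above.

\subsection{Tools and motivation.}
We keep two ideas from \cite{W}. One is to study flat subbundles through the dominant direction of the monodromy along a Teichm\"uller geodesic. The other, which for Teichm\"uller curves appears in M\"oller's work \cite{Mo}, is to count Galois conjugates inside cohomology. Theorem \ref{T:orth} takes the place of Wright's Simplicity Theorem \cite[Thm.~5.1]{W}.

Two changes shorten the proof. First, Theorem \ref{T:orth} allows the intersection form to be degenerate on the image of $T$ in absolute cohomology, so it can be proved without \cite{AEM}. Since it holds in relative cohomology, it also makes the detour through the trace field unnecessary.

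Second, the geodesic need not close up. Along any recurrent geodesic, the rescaled monodromy converges to an explicit operator of rank one (Proposition \ref{P:limit}). For a closed geodesic this is the classical statement about the leading eigenvalue. In general it is a cohomological relative of Masur's criterion \cite{Ma} and of Forni's spectral gap \cite{Fo}; see \cite{Tr,Fo2} for analytic proofs of the criterion. We prove the proposition from scratch by integration by parts. The method is the weak limit form of the Hopf argument, due to Babillot \cite{Ba} and Coud\`ene \cite{Co} and explained in \cite{CHT}. We combine it with the splitting of $L^2$ into coboundaries and invariant functions from Riesz's proof of the mean ergodic theorem.

\runin{Organization.}
Section \ref{S:def} fixes conventions, and Section \ref{S:rec} computes the limit of the monodromy. Theorems \ref{T:orth} and \ref{T:main} follow in Sections \ref{S:orth} and \ref{S:field}. Section \ref{S:global} treats the global structure.

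\section{Period coordinates and Galois conjugates}\label{S:def}

\runin{Translation surfaces.}
Let $(X,\omega)$ be a translation surface, and let $\Sigma$ be the set of zeros of $\omega$ (a marked point if $g=1$). Write $\omega=dx+i\,dy$, and set
\[a=[dx],\qquad b=[dy]\qquad\text{in } H^1(X,\Sigma;\bR).\]
Every class in $H^1(X,\Sigma;\bC)$ is represented by a smooth closed $1$--form with compact support in the connected surface $X^\circ=X\setminus\Sigma$. Let $p$ be the map from relative to absolute cohomology. We write $\pair{\cdot}{\cdot}$ for the complex bilinear intersection form on $H^1(X;\bC)$, and also for its pullback by $p$. Thus $\pair ab>0$ is the area.

Choose two absolute periods $e_1,e_2$ of $\omega$ that are independent over $\bR$. The \emph{holonomy field} $K(X,\omega)$ is the smallest field $K\subset\bR$ for which $Ke_1+Ke_2$ contains every absolute period \cite{KS}.

\runin{Affine invariant submanifolds.}
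As usual we replace the stratum by a finite manifold cover $\cH$, given by a torsion free subgroup of the mapping class group. The groups $H^1(X,\Sigma;\bC)$ and $H^1(X;\bC)$ form flat bundles $H^1_{rel}$ and $H^1$ over $\cH$ with integral transition matrices. The class $[\omega]=a+ib$ gives local \emph{period coordinates}.

We use the standard notion of an affine invariant submanifold $\cM$ \cite[Defs.~1.1 and 1.2]{EMM}, and we work on the immersed manifold rather than on its image in $\cH$ (see \cite{SY} for a careful account of this convention). Only the following parts of the definition are needed. Both are also used in \cite{W}.
\begin{enumerate}
\item[(M1)] $\cM$ is connected, and period coordinates identify it locally with an open subset of $T=T_\bR\oplus iT_\bR$, for a subspace $T_\bR$ of $H^1(X,\Sigma;\bR)$.
\item[(M2)] The unit area locus of $\cM$ carries a finite $SL(2,\bR)$--invariant measure of full support.
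\end{enumerate}
The spaces $T$ form a flat subbundle of $H^1_{rel}$ over $\cM$, and $a,b\in T_\bR$ at every point.

\runin{Galois conjugates.}
The \emph{field of definition} of a subspace $E\subset\bC^m$ is the smallest field over which linear equations for $E$ can be written. It is generated by the entries of the reduced row echelon basis of $E$. In integral coordinates, the field of definition of $T$ is by definition $\bk(\cM)$. It is real by (M1).

Let $\Aut(\bC)$ be the group of all field automorphisms of $\bC$. It acts on cohomology through the coefficients, commuting with $p$. We use three elementary facts.
\begin{enumerate}
\item[(G1)] If $B$ is a flat subbundle, then $\sigma B$ is a flat subbundle of the same rank. Also $\pair{\sigma u}{\sigma v}=\sigma\pair uv$. This is because the transition matrices and the intersection form are integral.
\item[(G2)] We have $\sigma E=\tau E$ if and only if $\sigma$ and $\tau$ agree on the field of definition of $E$. This is the uniqueness of the echelon basis.
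\item[(G3)] For a subfield $K\subset\bC$, the orbit of $z\in\bC$ under $\Aut(\bC/K)$ has $[K(z):K]$ elements if $z$ is algebraic over $K$, and is infinite otherwise. This follows by extending automorphisms along a transcendence basis and then to the algebraic closure.
\end{enumerate}

\section{Recurrent orbits for the Teichm\"uller geodesic flow}\label{S:rec}

The flow $g_t$ replaces $dx+i\,dy$ by $e^t dx+ie^{-t}dy$. Call $q\in\cM$ \emph{recurrent} if $g_{t_n}q\to q$ for some sequence $t_n\to+\infty$. By (M2) and the Poincar\'e recurrence theorem, recurrent points are dense in the unit area locus. By scaling, they are dense in $\cM$.

Throughout this section we fix a recurrent point $q=(X,\omega)$ and such a sequence $t_n$. Sizes of forms are measured in the flat metric of $\omega$, and functions are integrated against $dx\wedge dy$. A \emph{test function} is an element of $C_c^\infty(X^\circ)$.

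\subsection{Return maps.}
We first express the convergence $g_{t_n}q\to q$ on the surface itself.

\begin{lem}\label{L:return}
For large $n$ there are homeomorphisms $\phi_n$ of $(X,\Sigma)$, restricting to orientation preserving diffeomorphisms of $X^\circ$, such that
\begin{equation}\label{E:return}
e^{t_n}\phi_n^*dx\to dx\quad\text{and}\quad e^{-t_n}\phi_n^*dy\to dy\quad\text{uniformly on }X^\circ.
\end{equation}
The action $\phi_n^*$ on $H^1(X,\Sigma;\bC)$ is the monodromy of a loop in $\cM$.
\end{lem}

\begin{proof}
Choose closed forms $\beta_1,\dots,\beta_m$, compactly supported in $X^\circ$, that represent a basis of $H^1(X,\Sigma;\bC)$. For small $z\in\bC^m$, the closed form $\omega_z=\omega+\sum z_j\beta_j$ equals $\omega$ near $\Sigma$, and its real and imaginary parts are an oriented coframe on $X^\circ$. Its local primitives therefore define a translation structure on $X$, with period coordinates $[\omega]+\sum z_j[\beta_j]$. So this family inverts the period chart of $\cH$ at $q$.

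The surface $g_{t_n}q$ now has two models on $X$. One is $\omega_{z_n}$, for some $z_n\to0$, and the other is $e^{t_n}dx+ie^{-t_n}dy$. Let $\phi_n$ be the identification between them, so that
\[\phi_n^*(e^{t_n}dx+ie^{-t_n}dy)=\omega_{z_n}.\]
Taking real and imaginary parts gives \eqref{E:return}. In each of the families $t\mapsto e^tdx+ie^{-t}dy$ and $z\mapsto\omega_z$ the underlying surface is fixed, and parallel transport is the identity. Hence $\phi_n^*$ is the monodromy of the loop that follows the orbit to $g_{t_n}q$ and returns to $q$ inside a small ball of $\cM$.
\end{proof}

Write $\phi_n^*(dx\wedge dy)=J_n\,dx\wedge dy$. By \eqref{E:return}, $J_n\to1$ uniformly. So for large $n$ the operators $h\mapsto h\circ\phi_n$ are uniformly bounded on $L^2(X)$, and $\int h\circ\phi_n\to\int h$ for every $h\in L^2(X)$.

\subsection{The limit of the monodromy.}

\begin{prop}\label{P:limit}
For every $v\in H^1(X,\Sigma;\bC)$,
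\[\lim_{n\to\infty}e^{-t_n}\phi_n^*v=\frac{\pair av}{\pair ab}\,b.\]
\end{prop}

We will show that the coefficients of a form representing $e^{-t_n}\phi_n^*v$ become constant in the weak sense. The following lemma handles the vertical direction.

\begin{lem}\label{L:vertical}
If $h\in L^2(X)$ and $\eta$ is a test function, then
\[\int(h\circ\phi_n)\,\partial_y\eta\to0.\]
\end{lem}

\begin{proof}
Fix $\eta$. By uniform boundedness, the functions $h$ with this property form a closed subspace of $L^2(X)$. Let $D=\{\partial_yu: u\text{ a test function}\}$. Since $D+D^\perp$ is dense in $L^2(X)$, it suffices to treat $h\in D$ and $h\in D^\perp$. Note that $dx\wedge du=\partial_yu\,dx\wedge dy$.

Suppose $h=\partial_yu$, and put $\xi=\partial_y\eta$. Stokes' theorem gives
\[\int(h\circ\phi_n)\,\xi\,J_n=\int\xi\,\phi_n^*(dx\wedge du)=\int(u\circ\phi_n)\,d\xi\wedge\phi_n^*dx.\]
The right side is $O(e^{-t_n})$ by \eqref{E:return}. As $J_n\to1$, the claim follows.

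Suppose $h\in D^\perp$. By \eqref{E:return} and a change of variables,
\begin{align*}
\int(h\circ\phi_n)\,dx\wedge d\eta
&=\int(h\circ\phi_n)\,e^{t_n}\phi_n^*dx\wedge d\eta+o(1)\\
&=e^{t_n}\int h\,dx\wedge d(\eta\circ\phi_n^{-1})+o(1).
\end{align*}
The last integral is zero, because $\eta\circ\phi_n^{-1}$ is a test function.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:limit}]
Represent $v$ by a closed form $\alpha=f\,dx+h\,dy$, where $f$ and $h$ are test functions. By \eqref{E:return}, the closed forms $\alpha_n=e^{-t_n}\phi_n^*\alpha$ satisfy
\[\alpha_n=(h\circ\phi_n)\,dy+o(1)\quad\text{uniformly on }X^\circ.\]
So for every test function $\eta$, Stokes' theorem gives
\[0=\int d\eta\wedge\alpha_n=\int(h\circ\phi_n)\,\partial_x\eta+o(1).\]
Together with Lemma \ref{L:vertical}, this shows that both distributional derivatives of any weak limit point of $h\circ\phi_n$ in $L^2(X)$ vanish on $X^\circ$. Since $X^\circ$ is connected, such a limit point is a constant $c$. Its value is determined by
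\[c\,\pair ab=\lim\int h\circ\phi_n=\int h=\int dx\wedge\alpha=\pair av.\]
The sequence $h\circ\phi_n$ is bounded, so it converges weakly to $c$. Hence the closed forms $\theta_n=\alpha_n-c\,dy$ are uniformly bounded and tend weakly to zero.

It remains to see that their relative periods tend to zero. Let $\gamma$ be a saddle connection. For small $\delta>0$, it is one side of a flat rectangle of width $\delta$ whose interior is immersed in $X^\circ$. By Stokes' theorem and the uniform bound, $\int_\gamma\theta_n$ differs by at most $C\delta$ from the integral of $\theta_n$ along any segment crossing the rectangle parallel to $\gamma$. Here $C$ is independent of $n$ and $\delta$. The average of these integrals over all such segments is the $L^2$ pairing of $\theta_n$ with a fixed bounded form, so it tends to zero. Thus $\limsup|\int_\gamma\theta_n|\le C\delta$, and $\delta$ is arbitrarily small. Saddle connections generate $H_1(X,\Sigma;\bZ)$, so $[\alpha_n]\to cb$.
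\end{proof}

\section{The Orthogonality Theorem}\label{S:orth}

\begin{proof}[Proof of Theorem \ref{T:orth}]
Let $B$ be a flat subbundle that is not orthogonal to $T$ at some point. In period coordinates near that point, $\cM$ is an open subset $U$ of the vector space $T$, and $B$ is a fixed subspace of $H^1(X,\Sigma;\bC)$. Choose $v\in B$ not orthogonal to $T$. Since $T_\bR$ spans $T$, the open set
\[U'=\{a+ib\in U:\pair av\ne0\}\]
is nonempty.

Let $a+ib\in U'$ be recurrent. Monodromy preserves $B$, so the vectors $e^{-t_n}\phi_n^*v$ lie in $B$. By Proposition \ref{P:limit} they converge to a nonzero multiple of $b$. Hence $b\in B$.

Recurrent points are dense, so $b\in B$ for every $a+ib\in U'$. These classes $b$ fill a nonempty open subset of $T_\bR$, and therefore $T\subset B$ over $U$. Both bundles are flat and $\cM$ is connected, so the inclusion holds everywhere.
\end{proof}

\section{Determination of the field of definition}\label{S:field}

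\begin{proof}[Proof of Theorem \ref{T:main}]
Write $\bk=\bk(\cM)$, and let $\sigma,\tau\in\Aut(\bC)$. By (G1), $\tau^{-1}\sigma T$ is flat and has the same rank as $T$. By Theorem \ref{T:orth} it is equal or orthogonal to $T$. Applying $\tau$, we find that
\begin{equation}\label{E:alt}
\sigma T=\tau T\qquad\text{or}\qquad\pair{\sigma T}{\tau T}=0.
\end{equation}

\emph{The degree is at most $g$.} Suppose $\sigma_1T,\dots,\sigma_dT$ are distinct, and take a unit area surface in $\cM$. Then $\pair{\sigma_ja}{\sigma_jb}=1$ for each $j$, and by \eqref{E:alt} the pairs $\sigma_ja,\sigma_jb$ for different $j$ are orthogonal. The images of these $2d$ vectors in $H^1(X;\bC)$ have an invertible Gram matrix, so they are independent. Hence $d\le g$.

By (G2), the automorphisms of $\bC$ thus have at most $g$ different restrictions to $\bk$. By (G3), every element of $\bk$ is algebraic of degree at most $g$. The primitive element theorem gives $[\bk:\bQ]\le g$.

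\emph{Every holonomy field contains $\bk$.} Let $(X,\omega)\in\cM$ have holonomy field $K$, defined using the periods $e_1,e_2$. Write $[\omega]=e_1u_1+e_2u_2$ with $u_1,u_2\in H^1(X,\Sigma;\bR)$. Then $u_1,u_2$ is a basis of the real span of $a$ and $b$, so $u_1,u_2\in T$ and $\pair{u_1}{u_2}\neq0$. The absolute periods of $u_1$ lie in $K$. So every $\sigma\in\Aut(\bC/K)$ satisfies $p(\sigma u_1)=p(u_1)$, and
\[\pair{\sigma u_1}{u_2}=\pair{u_1}{u_2}\ne0.\]
By \eqref{E:alt}, $\sigma T=T$. Thus $\Aut(\bC/K)$ fixes $\bk$ pointwise by (G2), and $\bk\subset K$ by (G3).

\emph{Some holonomy field is contained in $\bk$.} The space $T$ has a basis with coordinates in $\bk$, so its vectors with coordinates in $\bk+i\bk$ are dense. Hence some surface in $\cM$ has all its periods in $\bk+i\bk$. For this surface $\bk e_1+\bk e_2=\bk+i\bk$, and so its holonomy field lies in $\bk$.
\end{proof}

\section{Monodromy and global structure}\label{S:global}

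The proof of Theorem \ref{T:main} is complete. We close by deriving the structural results of \cite{W}. Set $V=p(T)$. The \emph{trace field} of $V$ is the field generated by the values of the character $\chi_V$ of its monodromy representation.

For parts (2) and (3) below, and nowhere else, we use two results of Avila--Eskin--M\"oller \cite[Thms.~1.4 and 1.5]{AEM}: the intersection form is nondegenerate on $p(T_\bR)$, and every flat subbundle of real absolute cohomology over $\cM$ has a flat complement. After complexifying, these say that $V$ is symplectic and $H^1$ is semisimple.

\begin{thm}[{\cite[Thms.~1.5 and 5.1]{W}}]\label{T:global}
The following hold.
\begin{enumerate}
\item The trace field of $V$, the field of definition of $V$, and $\bk(\cM)$ coincide.
\item $V$ is simple, and $p$ vanishes on every proper flat subbundle of $T$.
\item The Galois conjugates $V_\rho$ of $V$ are simple, are indexed by the embeddings $\rho:\bk(\cM)\to\bC$, and fit into a flat splitting
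\[H^1=\Big(\bigoplus_\rho V_\rho\Big)\oplus W.\]
The summands $\bigoplus V_\rho$ and $W$ are defined over $\bQ$, and $W$ is semisimple with no flat subbundle isomorphic to a $V_\rho$. In particular $[\bk(\cM):\bQ]\cdot\dim V\le2g$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a recurrent point. By Proposition \ref{P:limit}, the trace of $e^{-t_n}\phi_n^*$ tends to $1$ on $V$, and to $0$ on any flat subbundle $E\subset H^1$ orthogonal to $V$. Therefore
\begin{equation}\label{E:char}
\pair EV=0\quad\Longrightarrow\quad\chi_E\ne\chi_V.
\end{equation}

(1) The monodromy is integral, so $\chi_{\sigma V}=\sigma\circ\chi_V$. If $\sigma T=T$, then $\sigma V=V$ and $\sigma\circ\chi_V=\chi_V$. If $\sigma T\ne T$, both equalities fail by \eqref{E:alt} and \eqref{E:char}. So by (G2) the three fields are fixed pointwise by the same automorphisms, and by (G3) they are equal.

(2) A proper flat subbundle $B$ of $T$ is orthogonal to $T$ by Theorem \ref{T:orth}. Since $V$ is symplectic, $p(B)=0$. Applying this to the preimage in $T$ of a proper flat subbundle of $V$ shows that $V$ is simple.

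(3) By (1) and (G2), the conjugates of $V$ correspond to the embeddings of $\bk(\cM)$. Like $V$, they are simple and symplectic, and they are pairwise orthogonal by \eqref{E:alt}. So their sum is direct and symplectic. Let $W$ be its orthogonal complement, which is semisimple because $H^1$ is. The sum and $W$ are invariant under $\Aut(\bC)$, and hence defined over $\bQ$. If $W$ contained a copy of $\sigma V$, then $W=\sigma^{-1}W$ would contain a copy of $V$, contrary to \eqref{E:char}.
\end{proof}

\end{document}
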